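\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gr}{\mathbf{G}_{n,m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of a Bernstein type theorem]
{A short proof of the Jost--Xin--Yang Bernstein type theorem for higher
codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost, Xin and Yang showed that a Euclidean submanifold with parallel mean
curvature, volume doubling and a Poincar\'e inequality is affine if its Gauss
image lies in a compact subset of a certain region $\W_{1/3}$ of the Grassmann
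manifold. We give a short self-contained proof, in which the only intrinsic
property needed is that bounded harmonic functions are constant. This property
forces all subharmonic functions of the Gauss map to attain their maxima at one
and the same point of the closed Gauss image. No Green function estimates,
curvature estimates or image shrinking are then required. We also give a short
proof of the pointwise inequality responsible for the constant $1/3$.
\end{abstract}

\maketitle

\section{Introduction}

Moser \cite{M} extended Bernstein's theorem to entire minimal hypersurface
graphs of any dimension, provided that the gradient is bounded. In higher
codimension the cone of Lawson and Osserman \cite{LO} shows that the size of the
bound matters. For $f:\R^n\to\R^m$ this size is usually measured by the slope
\[
\Delta_f=\Big[\det\Big(\delta_{ij}+\sum_\alpha
\frac{\partial f^\alpha}{\partial x^i}
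\frac{\partial f^\alpha}{\partial x^j}\Big)\Big]^{1/2}.
\]
Hildebrandt, Jost and Widman \cite{HJW} treated small slopes by means of the
harmonic Gauss map. After improvements in \cite{JX,W}, Jost, Xin and Yang
\cite{JXY2} reached the condition $\sup\Delta_f<3$, and in \cite{JXY3} they
relaxed it as follows.

\begin{thm}[{\cite[Theorem 1.2]{JXY3}}]\label{graph}
Let $f:\R^n\to\R^m$ be a smooth map whose graph has parallel mean curvature.
Assume that, for some constants $\beta_0<\infty$, $\beta_1<3$ and one fixed pair
of indices $\alpha,i$,
\[
\Delta_f\le\beta_0,\qquad
\Delta_f\le\beta_1\Big(1+\Big(\frac{\partial f^\alpha}{\partial x^i}\Big)^2\Big)^{1/2}
\qquad\text{on }\R^n .
\]
Then $f$ is affine.
\end{thm}

They deduce this from a theorem on the Gauss map $\gamma:M\to\Gr$ of a general
submanifold $M^n\subset\R^{n+m}$. Regard the Grassmann manifold $\Gr$ of oriented
$n$-planes as the set of unit simple $n$-vectors, and write $w(S,S')=\ip{S}{S'}$.
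Two planes $P,Q$ are \emph{S-orthogonal} if
\begin{equation}\label{PQ}
P=\varepsilon_1\wedge\varepsilon_2\wedge\dots\wedge\varepsilon_n,\qquad
Q=\varepsilon_{n+1}\wedge\varepsilon_2\wedge\dots\wedge\varepsilon_n
\end{equation}
for some orthonormal basis of $\R^{n+m}$. Given such a pair and $0\le c<1$, let
$\W_c$ be the open set of all $S\in\Gr$ for which
\begin{equation}\label{polar}
\big(w(S,P),w(S,Q)\big)=(r\cos\theta,r\sin\theta)
\quad\text{with } r>c,\ |\theta|<\pi .
\end{equation}
The general result, \cite[Theorem 6.1]{JXY3}, assumes that $n\ge3$ and that $M$
satisfies the DVP-condition, which consists of volume doubling and a Poincar\'e
inequality for a suitable distance (see \S\ref{bern}). We prove it under a weaker
assumption. Say that $M$ has the \emph{Liouville property} if every bounded
harmonic function on $M$ is constant.

\begin{thm}\label{main}
Let $M^n$ be a connected oriented submanifold of $\R^{n+m}$ with the Liouville
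property. Assume that one of the following holds:
\begin{enumerate}
\item[(A)] $M$ has parallel mean curvature, and $\gamma(M)$ lies in a compact
subset of $\W_{1/3}$;
\item[(B)] $M$ is minimal, $\operatorname{rank}d\gamma\le2$ everywhere, and
$\gamma(M)$ lies in a compact subset of $\W_0$.
\end{enumerate}
Then $\gamma$ is constant.
\end{thm}

Theorem \ref{graph} follows from Moser's Liouville theorem, and both parts of
\cite[Theorem 6.1]{JXY3} follow from its counterpart under the DVP-condition.
Theorem \ref{main} also contains the result on parabolic minimal surfaces in
\cite[Theorem 4.1]{JXY3}.

The proof in \cite{JXY3} starts from a delicate pointwise estimate of
\cite{JXY2}. It continues with a Hessian comparison along level sets, estimates
for mollified Green functions, curvature estimates, a convex coordinate model of
$\W_0$, an implicitly defined family of auxiliary functions, an image shrinking
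lemma and an iteration. We use instead the following observation
(Lemma \ref{common}): there is a single point $S_0\in\overline{\gamma(M)}$ at
which \emph{every} function $\Phi$ with $\Phi\circ\gamma$ subharmonic attains its
maximum over $\overline{\gamma(M)}$. In case (A), two explicit choices of $\Phi$
place the Gauss image in a set $\{w(\cdot,P')>1/3\}$. The choices
$\Phi=w(\cdot,P')^{-4}$ then show that the best centre $P'$ is $S_0$, and that
the Gauss image is this one point. Since any power of $w^{-1}$ would do, a weaker
pointwise estimate than that of \cite{JXY2} is enough, and the constrained
optimizations of that paper give way to the Cauchy--Schwarz inequality
(Lemma \ref{alg}). Our argument is qualitative: it does not give the local a
priori estimates of \cite{JXY3}.

Several ingredients are not new. The formula for $\Delta\log w$ goes back to
Fischer-Colbrie \cite{FC} and Wang \cite{W}, and the grouping of its terms by
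index type is taken from \cite{JXY2}. The inequality for Gauss maps of rank at
most $2$ is from \cite{JXY3}, and the function $\theta-\arccos(c/r)$ is from
\cite{JXY1,JXY3}. We prove everything we use about them. Lemma \ref{common} rests
on the classical construction of least harmonic majorants, and it is akin to Li's
mean value theorem for bounded subharmonic functions \cite{L}. The Liouville
property of the domain was used for harmonic maps into convex regions by Kendall
\cite{K}; see also \cite{CTW,STW}. Among later works, Yang \cite{Y} simplified
the codimension one case through a scalar equation for $\theta$ on the sphere,
and Assimos and Jost \cite{AJ} replaced convex functions by moving barriers on
compact domains. For minimal graphs, \cite{JXY4} treats the borderline case
$\Delta_f\le3$ by way of a spherical Bernstein theorem, and \cite{DJX} treats
bounds on the $2$-dilation by geometric measure theory.

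In \S\ref{geom} we record two elementary facts about $\Gr$. The pointwise
estimates are proved in \S\ref{lap}, the subharmonic functions are obtained in
\S\ref{sub}, and the theorems are proved in \S\ref{bern}. For completeness, the
Appendix contains the standard derivation of the Liouville property from the
DVP-condition. Statement numbers in \cite{JXY1,JXY2,JXY3} refer to the arXiv
versions.

\section{Geometry of Grassmann manifolds}\label{geom}

Latin indices run from $1$ to $n$, and Greek indices from $1$ to $m$. Let
$S,P'\in\Gr$ with $w=w(S,P')>0$. Take an oriented orthonormal basis $\{e_j\}$ of
$S$ and an orthonormal basis $\{\nu_\alpha\}$ of $S^\perp$. The projection
$P'\to S$ is an orientation preserving isomorphism, so
\begin{equation}\label{chart}
P'=w\,\Big(e_1+\sum_\alpha a_{1\alpha}\nu_\alpha\Big)\wedge\dots\wedge
\Big(e_n+\sum_\alpha a_{n\alpha}\nu_\alpha\Big)
\end{equation}
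for some matrix $(a_{j\alpha})$. By the singular value decomposition the bases
can be chosen so that
\begin{equation}\label{svd}
a_{j\alpha}=\lambda_j\delta_{j\alpha},\quad\lambda_j\ge0,
\qquad\text{and then}\qquad w^{-2}=\prod_j(1+\lambda_j^2).
\end{equation}
Here $\lambda_j=0$ for $j>m$. If some $\lambda_j$ is positive, decreasing it
increases $w$. This proves:

\begin{lem}\label{locmax}
The only local maximum point of $w(S,\cdot)$ in $\{w(S,\cdot)>0\}$ is $S$.
\end{lem}

Next let $P,Q$ be as in \eqref{PQ}. For every $t\in\R$ the $n$-vector
$P_t=\cos t\,P+\sin t\,Q$ is simple and of unit length, so it belongs to $\Gr$.
The functions $r\in(0,1]$ and $\theta$ in \eqref{polar} are smooth on $\W_0$, and
\begin{equation}\label{wt}
w(\cdot,P_t)=r\cos(\theta-t).
\end{equation}

\section{Laplacian of $\log w$}\label{lap}

Let $M$ have parallel mean curvature. Denote its second fundamental form by $B$,
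and put $h_{\alpha,ij}=\ip{B(e_i,e_j)}{\nu_\alpha}$ in orthonormal tangent and
normal frames. Fix any $P'\in\Gr$ and write $w=w(\gamma,P')$.

\begin{lem}\label{formula}
We have $|\nabla w|\le|B|$. At a point where $w>0$, define $(a_{j\alpha})$ by
\eqref{chart} with $S=\gamma$, and put
$X^i_{jk}=\sum_\alpha h_{\alpha,ij}a_{k\alpha}$. Then
\[
\nabla_{e_i}\log w=\tr X^i,\qquad
-\Delta\log w=|B|^2+\sum_i\tr\big((X^i)^2\big).
\]
\end{lem}

\begin{proof}
Let $e_{j\alpha}$ arise from $\gamma=e_1\wedge\dots\wedge e_n$ on replacing $e_j$
by $\nu_\alpha$, and for $k\ne j$ let $e_{j\alpha,k\beta}$ arise on also
replacing $e_k$ by $\nu_\beta$. Then
$d\gamma(e_i)=\sum_{j,\alpha}h_{\alpha,ij}e_{j\alpha}$, whence
$|\nabla w|\le|d\gamma|=|B|$. Differentiate again, in frames whose tangential and
normal connection forms vanish at the point. The Codazzi equations and the
parallelism of the mean curvature give $\sum_i\nabla_{e_i}h_{\alpha,ij}=0$, so
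\[
\Delta\gamma=-|B|^2\gamma+\sum_{i,\alpha,\beta}\sum_{j\ne k}
h_{\alpha,ij}h_{\beta,ik}\,e_{j\alpha,k\beta}.
\]
By \eqref{chart}, $\ip{e_{j\alpha}}{P'}=wa_{j\alpha}$ and
$\ip{e_{j\alpha,k\beta}}{P'}=w(a_{j\alpha}a_{k\beta}-a_{j\beta}a_{k\alpha})$.
The last expression vanishes for $j=k$. Hence $\nabla_{e_i}w=w\tr X^i$ and
\[
w^{-1}\Delta w=-|B|^2+\sum_i\Big[(\tr X^i)^2-\tr\big((X^i)^2\big)\Big],
\]
which is the assertion.
\end{proof}

\begin{pro}\label{rank}
If $M$ is minimal and $\operatorname{rank}d\gamma\le2$, then
$-\Delta\log w\ge|B|^2$ wherever $w>0$.
\end{pro}

\begin{proof}
We may assume $n\ge2$ and $e_3,\dots,e_n\in\ker d\gamma$. Then $X^i_{jk}=0$
unless $i,j\le2$, and $h_{\alpha,22}=-h_{\alpha,11}$. Thus the first two rows of
$X^1$ and $X^2$ are $U,V$ and $V,-U$ respectively, for some $U,V\in\R^n$.
Therefore
\[
\sum_i\tr\big((X^i)^2\big)=(U_1-V_2)^2+(U_2+V_1)^2\ge0.\qedhere
\]
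\end{proof}

For the general case we need an algebraic inequality. Given real numbers
$h_{k,ij}=h_{k,ji}$ and $\lambda_j\ge0$, put $|h|^2=\sum_{i,j,k}h_{k,ij}^2$ and
\[
q_\lambda(h)=\sum_{i,j,k}\lambda_j\lambda_k\,h_{k,ij}h_{j,ik}
+4\sum_i\Big(\sum_j\lambda_jh_{j,ij}\Big)^2 .
\]

\begin{lem}\label{alg}
If $\prod_j(1+\lambda_j^2)\le9$, then $|h|^2+q_\lambda(h)\ge0$.
\end{lem}

\begin{proof}
Sorting the terms by their indices gives
\[
|h|^2+q_\lambda(h)=2\sum_{i<j<k}T_{ijk}+\sum_iD_i ,
\]
where $T_{ijk}$ and $D_i$ are written out below. We show that each is
nonnegative.

\emph{Three distinct indices.} With $z_i=h_{i,jk}$, $z_j=h_{j,ki}$,
$z_k=h_{k,ij}$,
\[
T_{ijk}=z_i^2+z_j^2+z_k^2+\lambda_iz_i(\lambda_jz_j+\lambda_kz_k)
+\lambda_j\lambda_kz_jz_k .
\]
This is symmetric in $i,j,k$, and two of any three real numbers have nonnegative
product. So we may assume $z_jz_k\ge0$. Put
$\ell=(\lambda_j^2+\lambda_k^2)^{1/2}$. From
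$(1+\lambda_i\ell)^2\le(1+\lambda_i^2)(1+\ell^2)\le9$ we get $\lambda_i\ell\le2$,
and hence
\[
T_{ijk}\ge z_i^2+(z_j^2+z_k^2)-2|z_i|(z_j^2+z_k^2)^{1/2}\ge0 .
\]

\emph{A repeated index.} Fix $i$. With $s=\lambda_i^2$, $b_j=h_{j,ij}$ and
$y_j=\lambda_jb_j$,
\[
D_i=(1+s)b_i^2+\sum_{j\ne i}\big(h_{i,jj}^2+2\lambda_iy_jh_{i,jj}+2b_j^2+y_j^2\big)
+4\Big(\sum_jy_j\Big)^2 .
\]
Since $h_{i,jj}^2+2\lambda_iy_jh_{i,jj}\ge-sy_j^2$ and $(1+s)b_i^2\ge y_i^2$,
\begin{equation}\label{Di}
D_i\ge E-(s-1)\sum_jy_j^2+4\Big(\sum_jy_j\Big)^2,
\qquad E:=sy_i^2+2\sum_{j\ne i}b_j^2 .
\end{equation}
This settles the case $s\le1$. Suppose $s>1$. The hypothesis gives $s\le8$ and
$\sum_{j\ne i}\lambda_j^2\le(8-s)/(1+s)$. Using $y_jy_k+|y_jy_k|\ge0$ and then
the Cauchy--Schwarz inequality, we find
\[
2\sum_jy_j^2-\Big(\sum_jy_j\Big)^2\le\Big(\sum_j|y_j|\Big)^2
\le\Big(\frac1s+\frac{8-s}{2(1+s)}\Big)E .
\]
Insert this into \eqref{Di}. As $(s-1)/2<4$,
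\[
D_i\ge\Big[1-\frac{s-1}{2}\Big(\frac1s+\frac{8-s}{2(1+s)}\Big)\Big]E
=\frac{s(s-3)(s-4)+2}{4s(1+s)}\,E .
\]
The product $s(s-3)(s-4)$ is negative only for $3<s<4$, and there it is at least
$-s/4>-1$. So $D_i\ge0$.
\end{proof}

\begin{pro}\label{general}
If $M$ has parallel mean curvature, then wherever $w>1/3$,
\[
-\Delta\log w+4|\nabla\log w|^2\ge\log_3(3w)\,|B|^2 .
\]
\end{pro}

\begin{proof}
Choose the frames as in \eqref{svd}, and set $h_{k,ij}=0$ for $k>m$. Then
$X^i_{jk}=\lambda_kh_{k,ij}$ and $|h|^2\le|B|^2$. By Lemma \ref{formula} the left
side equals $|B|^2+q_\lambda(h)$. If $w=1$, all $\lambda_j$ vanish and we are
done. Otherwise define $\tau>1$ by $w^{-\tau}=3$. Bernoulli's inequality gives
$\prod_j(1+\tau\lambda_j^2)\le w^{-2\tau}=9$. Lemma \ref{alg}, applied to
$\sqrt\tau\,\lambda$, now yields $\tau q_\lambda(h)\ge-|B|^2$. Finally,
$1-\tau^{-1}=\log_3(3w)$.
\end{proof}

\section{Subharmonic functions}\label{sub}

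Assume (A) or (B) of Theorem \ref{main}, and put $c_0=1/3$ or $c_0=0$
accordingly. Then $K=\overline{\gamma(M)}$ is a compact subset of $\W_{c_0}$. By
Propositions \ref{rank} and \ref{general}, for each $c>c_0$ there is $\kappa>0$
such that, for all $P'\in\Gr$, the function $w=w(\gamma,P')$ satisfies
\begin{equation}\label{key}
-\frac{\Delta w}{w}+5\,\frac{|\nabla w|^2}{w^2}\ge\kappa|B|^2
\qquad\text{wherever }w\ge c .
\end{equation}
Call a continuous function $\Phi:K\to\R$ \emph{admissible} if $\Phi\circ\gamma$
is smooth and subharmonic on $M$.

\begin{pro}\label{adm}
{\rm(i)} If $\min_Kw(\cdot,P')>c_0$, then $w(\cdot,P')^{-4}$ is admissible.

{\rm(ii)} Let $c_0<c<\min_Kr$ and $\varphi=\arccos(c/r)$. Then both functions
$e^{\mu(\pm\theta-\varphi)}$ are admissible for all large $\mu$.
\end{pro}

\begin{proof}
(i) The left side of \eqref{key} equals $\frac14w^4\Delta(w^{-4})$.

(ii) Reversing the orientation of $Q$ changes $\theta$ into $-\theta$, so it is
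enough to consider $F=(\theta-\varphi)\circ\gamma$. Write $w_t=w(\gamma,P_t)$,
and note that $\partial_tw_t=w_{t+\pi/2}$. By \eqref{wt}, at a point $x$ and for
$t=F(x)$,
\[
w_t=c,\qquad \partial_tw_t=\rho:=\sqrt{r^2-c^2},\qquad \partial_t^2w_t=-c .
\]
Here $\rho_0\le\rho\le1$ for a constant $\rho_0>0$. Differentiating the identity
$w_{F(x)}(x)=c$ twice gives, again at $t=F(x)$,
\[
\nabla w_t=-\rho\nabla F,\qquad
\rho\,\Delta F=-\Delta w_t-2\ip{\nabla w_{t+\pi/2}}{\nabla F}+c|\nabla F|^2 .
\]
Now apply \eqref{key} to $w_t$, and use $|\nabla w_{t+\pi/2}|\le|B|$:
\[
\rho\,\Delta F\ge c\kappa|B|^2-\frac5c|\nabla F|^2-2|B||\nabla F|
\ge-\frac{5+\kappa^{-1}}{c}|\nabla F|^2 .
\]
Hence $\Delta e^{\mu F}=\mu e^{\mu F}(\Delta F+\mu|\nabla F|^2)\ge0$ as soon as
$\mu\ge(5+\kappa^{-1})/(c\rho_0)$.
\end{proof}

\section{A common maximum point and Bernstein type theorems}\label{bern}

\begin{lem}\label{common}
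If $M$ is connected and has the Liouville property, there is a point $S_0\in K$
such that $\Phi(S_0)=\max_K\Phi$ for every admissible $\Phi$.
\end{lem}

\begin{proof}
We claim that bounded smooth subharmonic functions $u_1,\dots,u_l$ on $M$ satisfy
\begin{equation}\label{add}
\sup(u_1+\dots+u_l)=\sup u_1+\dots+\sup u_l .
\end{equation}
If $M$ is compact, they are all constant. Otherwise exhaust $M$ by smooth
relatively compact domains $\Omega_1\Subset\Omega_2\Subset\cdots$. For a bounded
smooth subharmonic $u$, let $H_ku$ be the harmonic function on $\Omega_k$ that
equals $u$ on $\partial\Omega_k$. By the maximum principle,
\[
u\le H_ku\le H_{k+1}u\le\sup u\qquad\text{on }\Omega_k .
\]
So $H_ku$ converges to a harmonic function on $M$ lying between $u$ and $\sup u$.
This limit is bounded, hence constant, hence equal to $\sup u$. Since each $H_k$
is linear, \eqref{add} follows.

If $\Phi_1,\dots,\Phi_l$ are admissible, \eqref{add} shows that a maximum point
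of their sum on $K$ maximizes each of them. Thus the compact sets
$\{S\in K:\Phi(S)=\max_K\Phi\}$, with $\Phi$ admissible, have the finite
intersection property. Any point of their intersection serves as $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the continuous function
\[
\omega(P')=\min_{S\in K}w(S,P'),\qquad P'\in\Gr .
\]
Take $S_0$ from Lemma \ref{common}, and put $\theta_0=\theta(S_0)$. By
Proposition \ref{adm}(ii),
$\pm\theta-\varphi\le\pm\theta_0-\varphi(S_0)\le\pm\theta_0$ on $K$. In other
words, $|\theta-\theta_0|\le\varphi<\pi/2$ on $K$. So \eqref{wt} gives
$w(\cdot,P_{\theta_0})\ge r\cos\varphi=c$ there, that is,
\[
\omega(P_{\theta_0})\ge c>c_0 .
\]
By Proposition \ref{adm}(i) and the choice of $S_0$,
\[
\omega=w(S_0,\cdot)\qquad\text{on the open set }\{\omega>c_0\}.
\]
This set is nonempty, so it contains a point $P^*$ at which $\omega$ attains its
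maximum over the compact manifold $\Gr$. Then $P^*$ is a local maximum point of
$w(S_0,\cdot)$ with positive value, and Lemma \ref{locmax} gives $P^*=S_0$.
Therefore $\omega(S_0)=w(S_0,S_0)=1$, which means $K=\{S_0\}$.
\end{proof}

We turn to the two main results of \cite{JXY3}.

\begin{defi}[\cite{JXY1,JXY3}]\label{dvp}
A connected Riemannian manifold $M$ satisfies the \emph{DVP-condition} if it
carries a distance $d$, with relatively compact balls $B_R(x)$, such that for
some constants $K_1,K_2$ and all $x\in M$, $R>0$:
\begin{enumerate}
\item[(D)] $d$ induces the topology of $M$ and is at most the Riemannian distance;
\item[(V)] $|B_{2R}(x)|\le K_1|B_R(x)|$, where $|\cdot|$ denotes volume;
\item[(P)] $\int_{B_R(x)}|\psi-\bar\psi|^2\le K_2R^2\int_{B_R(x)}|\nabla\psi|^2$
for every locally Lipschitz $\psi$ on $M$, where $\bar\psi$ is its mean over
$B_R(x)$.
\end{enumerate}
\end{defi}

\begin{rem}
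In \cite[Theorem 6.1]{JXY3}, (V) and (P) are imposed on relatively compact balls
and $M$ has infinite diameter. The proof there applies them to balls of
arbitrarily large radius, so relative compactness of all balls is understood. We
have made it explicit because it cannot simply be dropped. Indeed, the graph of
$e^z$ over $\{\operatorname{Re}z<0\}\subset\mathbb{C}$, multiplied by $\R^{n-2}$,
is minimal, has slope less than $2$, and satisfies the remaining conditions.
\end{rem}

\begin{thm}[{\cite[Theorem 6.1]{JXY3}}]\label{dvpthm}
Let $M^n$ be an oriented submanifold of $\R^{n+m}$ satisfying the DVP-condition.
If {\rm(A)} or {\rm(B)} holds, then $M$ is an affine $n$-plane.
\end{thm}

\begin{proof}
The DVP-condition implies the Liouville property (see the Appendix). By
Theorem \ref{main}, $M$ is isometrically immersed in an affine $n$-plane. Closed
Riemannian balls lie in $d$-balls and are therefore compact. So $M$ is complete,
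and it is the whole plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
After relabelling coordinates, let $\alpha=i=1$. The induced metric
$g=I+(Df)^TDf$ satisfies $g\ge I$ and $\det g\le\beta_0^2$, so its eigenvalues
lie in $[1,\beta_0^2]$. Harmonic functions on the graph thus solve the uniformly
elliptic equation $\sum_{j,k}\partial_j(\sqrt{\det g}\,g^{jk}\partial_ku)=0$ on
$\R^n$. Bounded entire solutions of such an equation are constant \cite{M}, so
the graph has the Liouville property.

Define $P,Q$ by \eqref{PQ} with the standard basis. Then
\[
w(\gamma,P)=\Delta_f^{-1},\qquad
w(\gamma,Q)=\Delta_f^{-1}\,\frac{\partial f^1}{\partial x^1}.
\]
By hypothesis, $\gamma$ takes values in the set
\[
\big\{w(\cdot,P)\ge\beta_0^{-1},\ \ w(\cdot,P)^2+w(\cdot,Q)^2\ge\beta_1^{-2}\big\},
\]
which is a compact subset of $\W_{1/3}$. Theorem \ref{main} shows that $\gamma$,
and with it $Df$, is constant.
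\end{proof}

\section{Appendix}

That the DVP-condition implies the Liouville property is a known consequence of
the De Giorgi--Moser theory; see \cite[\S4]{JXY1}. We include the usual argument.
Fix $o\in M$ and write $B_R=B_R(o)$ and $V=|B_{2R}|$. The positive constants
$C,\delta,\eta,\epsilon$ depend only on $K_1,K_2$. By (D), functions of
$d(o,\cdot)$ provide Lipschitz cut-off functions. If $\psi$ vanishes on at least
half of a ball $U$ of radius $s$, then $|U|\bar\psi^2\le\frac12\int_U\psi^2$, and
(P) gives
\begin{equation}\label{half}
\int_U\psi^2\le2K_2s^2\int_U|\nabla\psi|^2 .
\end{equation}

\emph{Step 1. If $\psi$ is Lipschitz, $E=\{\psi\ne0\}\subset B_{2R}$ and
$|E|\le\eta V$, then}
\begin{equation}\label{FK}
\int\psi^2\le CR^2\big(|E|/V\big)^{\delta}\int|\nabla\psi|^2 .
\end{equation}
By (V), there are $\delta,\eta$ with $|B_s(x)|\ge2\eta(s/R)^{2/\delta}V$ for
$x\in B_{2R}$ and $0<s\le R$. Assuming $E\ne\emptyset$, take
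$s=R(|E|/\eta V)^{\delta/2}$, so that $|B_s(x)|\ge2|E|$. The balls of radius $s$
centred at a maximal $s$-separated subset of $B_{2R}$ cover $B_{2R}$, and they
have bounded overlap by (V). Summing \eqref{half} over them gives \eqref{FK}.

\emph{Step 2. If $\phi$ is smooth and subharmonic and
$\int_{B_{2R}}\phi_+^2\le\epsilon V$, then $\phi\le1$ on $B_R$.}
For $k\ge0$ put
\[
R_k=(1+2^{-k})R,\qquad \phi_k=(\phi-1+2^{-k})_+,\qquad
A_k=V^{-1}\int_{B_{R_k}}\phi_k^2 .
\]
Let $\chi$ equal $1$ on $B_{R_{k+1}}$ and $0$ outside $B_{R_k}$, with
$|\nabla\chi|\le2^{k+1}/R$, and let $\psi=\chi\phi_{k+1}$. Subharmonicity and
Chebyshev's inequality give, respectively,
\[
\int|\nabla\psi|^2\le\int\phi_{k+1}^2|\nabla\chi|^2\le4^{k+1}R^{-2}A_kV,
\qquad |\{\psi\ne0\}|\le4^{k+1}A_kV .
\]
By \eqref{FK}, $A_{k+1}\le C(4^{k+1}A_k)^{1+\delta}$ as long as
$4^{k+1}A_k\le\eta$. For small $\epsilon$, induction yields
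$A_k\le\epsilon\,4^{-k(1+1/\delta)}$. Hence $(\phi-1)_+=0$ on $B_R$.

\emph{Step 3.} Suppose that $u$ is harmonic, bounded and nonconstant. Normalize
it so that $\inf u=-1$ and $\sup u=1$. After replacing $u$ by $-u$ if necessary,
there are arbitrarily large $R$ for which $u\ge0$ on at least half of $B_{2R}$.
The function $\phi=-\log(1+u)$ is smooth by the strong maximum principle. It is
unbounded above, and $\Delta\phi=|\nabla\phi|^2$. Testing this equation with
$\chi^2$ gives $\int\chi^2|\nabla\phi|^2\le4\int|\nabla\chi|^2$, so
$\int_{B_{2R}}|\nabla\phi|^2\le CR^{-2}V$ by (V). For the radii just chosen,
\eqref{half} gives $\int_{B_{2R}}\phi_+^2\le CV$. Step 2, applied to a fixed
small multiple of $\phi$, then bounds $\phi$ above on $B_R$ independently of $R$.
This is a contradiction.

\end{document}
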